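\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Alt}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
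\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Quadruple projections and rationality]{Quadruple projections of K3 surfaces and the rationality of some Fano eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flapan, Macr\`i, O'Grady and Sacc\`a showed that cubic fourfolds begin a series of Fano manifolds of index three, one family in each dimension divisible by four, parametrized by 20-dimensional moduli spaces of hyper-K\"ahler manifolds. We give the first rational examples beyond dimension four: the eightfolds of the series are rational along a divisor, which is associated to K3 surfaces of genus $15$. The general eightfold of this divisor is birational to the Grassmannian of lines of the $\PP^5$ containing a quadruple projection of the K3 surface.
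\end{abstract}

\maketitle

\section*{Introduction}

The rationality of a cubic fourfold depends on its moduli in a delicate way. The very general cubic is irrational \cite{KKPY}, while those in Hassett's divisors $\mathcal C_{14}$, $\mathcal C_{26}$, $\mathcal C_{38}$, $\mathcal C_{42}$ are rational, by work of Fano \cite{Fano} and of Russo and Staglian\`o \cite{RS1,RS2}, combined with the specialization theorem of \cite{KT}. These rational cubics have an associated K3 surface in the sense of \cite{Hassett}. By the recent preprint \cite{OAI}, however, an associated K3 surface does not by itself guarantee rationality.

Cubic fourfolds have natural analogues in higher dimension. Let $(X,\lambda)$ be a polarized hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type, with $\lambda$ of square $2$ and divisibility $2$; this forces $4\mid n$. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1,FMOS2} proved that the antisymplectic involution of $X$ determined by $\lambda$ has two fixed components, and that one of them is a Fano manifold $Y$ of dimension $n$ and index $3$. For $n=4$ the manifold $X$ is the eightfold of \cite{LLSvS} and $Y$ is the cubic. For $n\geq 8$ these Fano manifolds are studied in \cite{FMOS2} by degenerating them to singular Uhlenbeck spaces of bundles on $\PP^2$. This does not decide whether a smooth member can be rational, and as far as we know no rational example was available.

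We settle this question for $n=8$. Our main result, Theorem~\ref{divisor}, is that \emph{the 20-dimensional moduli space of the pairs $(X,\lambda)$ contains an irreducible divisor $\mathcal D$, associated to K3 surfaces of genus $15$, such that the Fano eightfold of every point of $\mathcal D$ is rational.}

Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$ and $H^2=28$, and let $X$ be the moduli space of stable sheaves on $S$ with Mukai vector $(7,2H,7)$. We first show that a general point $F$ of $Y\subset X$ defines a morphism from $S$ to the variety of Lagrangian subspaces of a 14-dimensional quadratic space. Its differential at a fixed point $p\in S$ is a pencil of skew forms in seven variables, and such a pencil always has a four-dimensional isotropic subspace $W$. Reduction modulo $W$ gives a rational map from $S$ to a variety of Lagrangian subspaces of a six-dimensional quadratic space, that is, to $\PP^3$. This map is defined by curves of $|H|$ with a quadruple point at $p$. All such curves embed the blow-up of $S$ at $p$ as a surface $U\subset\PP^5$ of degree $12$ and sectional genus $9$, so the map to $\PP^3$ is the projection of $U$ from a line. If $\cW$ denotes the variety of pairs $(F,W)$, we obtain a diagram
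\[
Y\longleftarrow \cW\overset{\rho}{\map}\GG(1,5).
\]
The residue theorem on a curve with a quadruple point shows that the fiber of $\rho$ over a $k$-secant line to $U$ has dimension at most $k$, and is at most a point when $k=0$ (Theorem~\ref{fibers}). A count of the secant lines to $U$ then proves that $Y$ is birational to $\GG(1,5)$ (Theorem~\ref{main}).

The closest earlier result is the rationality of the cubics in $\mathcal C_{26}$ \cite{RS1}. Their parametrization by $\PP^4$ is governed by a K3 surface of degree $10$ and sectional genus $8$ \cite[Table 1, (ii)]{RS2}, and these are the invariants of a quadruple projection in genus $14$. That proof uses a congruence of conics in the ambient $\PP^5$ of the cubic. We have no equations for $Y$, so we work on the K3 surface instead; no computer calculation is needed. The involution we use is a reflection of the kind studied in \cite{Markman1,OG,FMP}, and the self-duality of $H^0(F)$ at its fixed points was observed, for primitive determinant, in \cite{Markman2}. Maps to spinor varieties go back to Mukai's work in genus seven \cite{Mukai2}. The study of $U$ follows the vector bundle method of Lazarsfeld \cite{Laz}, applied to blown-up K3 surfaces by Voisin \cite{Voisin}.

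\section{Preliminaries}

We work over $\CC$. Throughout, $S$ is a K3 surface with $\Pic(S)=\ZZ H$ and $H^2=28$. We fix a point $p\in S$, with ideal sheaf $\m$.

\subsection{The Fano component of an antisymplectic involution}

Let $X$ be a hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type and let $\lambda$ be an ample class of square $2$ for the Beauville--Bogomolov form. There is a unique involution of $X$ acting on $H^2(X,\ZZ)$ by $x\mapsto -x+(\lambda,x)\lambda$; see \cite[\S1.2]{FMOS1}.

\begin{thm}[{\cite[Main Theorem]{FMOS1}, \cite[\S1.2]{FMOS2}}]\label{FMOS}
If $\lambda$ has divisibility $2$, the fixed locus of this involution has two connected components. One of them, the negative component, is a Fano manifold of dimension $n$ with canonical class $-3\lambda$.
\end{thm}

We call it the \emph{Fano component} of $(X,\lambda)$.

\subsection{Stable sheaves on $S$}\label{sheaves}

A sheaf $G$ on $S$ has \emph{degree} $c$ if $c_1(G)=cH$. We write its Mukai vector as $v(G)=(r,c,s)$, where $r$ is the rank and $r+s=\chi(G)$. The Mukai pairing is $28cc'-rs'-sr'$. \emph{Stable} means torsion free and slope stable. Mukai's inequality $v(G)^2\geq-2$ for a stable sheaf reads
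\begin{equation}\label{mukai}
rs\leq 14c^2+1.
\end{equation}
If $r>0$, $\gcd(r,c)=1$ and \eqref{mukai} holds, the moduli space $M(v)$ of stable sheaves is smooth, projective, non-empty and irreducible of dimension $v^2+2$. For $v^2>0$ it is hyper-K\"ahler of $\mathrm{K3}^{[n]}$-type, and the Mukai map $\theta\colon v^\perp\to H^2(M(v),\ZZ)$ is a Hodge isometry \cite{Mukai1,Yoshioka}.

A generically generated torsion free sheaf has degree $\geq0$, with equality only if it is trivial. A torsion free sheaf of degree one is stable if and only if all its non-zero torsion free quotients have positive degree. In particular it is stable if it is generically generated and has no non-zero map to $\cO_S$.

\begin{lemma}\label{extension}
Let $G$ be stable of degree one and rank $r$.
\begin{enumerate}
\item Let $G'$ be a torsion free sheaf which, outside a finite set, is an extension $0\to\cO_S^{\oplus h}\to G'\to G\to0$. Suppose that no non-trivial linear combination of the $h$ extension classes vanishes on the complement of a finite set. Then $G'$ is stable.
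\item We have $(r+h^1(G))(h^0(G)-r)\leq15$. In particular $h^0(G)\leq r+15/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue outside finite sets. Let $Q\neq0$ be a torsion free quotient of $G'$ of degree $\leq0$, and let $I$ be the image of $\cO_S^{\oplus h}$ in $Q$. Since $\deg I\geq 0$, the quotient $Q/I$ of $G$ has degree $\leq0$. Hence it has finite support, and $I$ has degree $0$ and is trivial. A projection $I\to\cO_S$ then splits a non-trivial combination of the classes. This proves (1).

Maps to $\cO_S$ extend across finite sets, so (1) applies to the universal extension of $G$ by $\cO_S^{\oplus h^1(G)}$. Its Mukai vector is $(r+h^1(G),1,h^0(G)-r)$, and \eqref{mukai} gives (2).
\end{proof}

\subsection{Pencils of skew forms}

\begin{lemma}\label{pencil}
For any two skew forms on $\CC^7$, the set of four-dimensional subspaces isotropic for both is non-empty and connected.
\end{lemma}

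\begin{proof}
The incidence variety is a vector bundle of rank $30$ over the Grassmannian, so it is irreducible of dimension $42$. It is proper over the $42$-dimensional affine space of pairs of forms.

A four-dimensional isotropic subspace of a form of rank six contains its kernel. In the pencil spanned by $\sum_{i=1}^3x_i\wedge y_i$ and $\sum_{i=1}^3x_{i+1}\wedge y_i$ every member has rank six, and the kernels span the isotropic subspace $\{y=0\}$. So this fiber is one point, and nearby fibers have at most one point. The projection is therefore birational, and Zariski's Main Theorem applies.
\end{proof}

\section{The Fano eightfold of a K3 surface of genus 15}

Put $v=(7,2,7)$ and $M=M(v)$. Then $v^2=14$, so $M$ is of $\mathrm{K3}^{[8]}$-type. If $F\in M$, its subsheaves of rank $\leq3$ have degree $\leq0$, and those of rank $\leq6$ have degree $\leq1$. Consequently:
\begin{equation}\label{star}
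\text{if $R\subset H^0(F)$ generates a subsheaf of rank $<\dim R$, then this rank is $\geq4$.}
\end{equation}

\subsection{The involution}

\begin{lemma}\label{evaluation}
Let $F\in M$ and $V=H^0(F)$. Then $H^1(F)=H^2(F)=0$ and $\dim V=14$. The evaluation map $V\otimes\cO_S\to F$ has cokernel of finite length, and its kernel $\cK$ is a stable vector bundle.
\end{lemma}

\begin{proof}
Stability gives $H^2(F)=0$. If $H^1(F)\neq0$, there is a non-split extension $0\to\cO_S\to G\to F\to0$, with $v(G)=(8,2,8)$. By the bounds above, a subsheaf of $G$ of slope $>1/4$ would have rank $7$ and degree $2$, and would map isomorphically to $F$ outside a finite set. This would split the extension. So $G$ is slope semistable. It is not stable by \eqref{mukai}, hence it has two stable factors $(4,1,s_i)$ with $s_1+s_2=8$. But $s_i\leq3$ by \eqref{mukai}. Thus $H^1(F)=0$.

The image $I$ of the evaluation map has $14$ sections, so it has positive degree. If $\deg I=1$, then $I=\cO_S^{\oplus j}\oplus G$ with $G$ stable of rank $r\geq4$, and Lemma~\ref{extension} gives $h^0(I)\leq j+r+3\leq10$. Hence $\deg I=2$, and $I$ has finite colength in $F$.

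The kernel $\cK$ is locally free of rank $7$ and degree $-2$, and has no sections. If $J\subset\cK$ is saturated and destabilizing, then $J^\vee$ is generically generated and has no map to $\cO_S$. So $J^\vee$ is stable of degree one and rank $r\geq4$. Let $R\subset V$ be minimal with $J\subset R\otimes\cO_S$. Then $\dim R\leq h^0(J^\vee)\leq r+3$. Thus $R$ generates a subsheaf of $F$ of rank at most $\dim R-r\leq 3$, contradicting \eqref{star}.
\end{proof}

For $G\in D^b(S)$ let $\Phi(G)$ be the derived dual of $\operatorname{Cone}(\mathrm R\Gamma(G)\otimes\cO_S\to G)[-1]$. Duality conjugates the spherical twist at $\cO_S$ to its inverse, so $\Phi$ is an anti-equivalence with $\Phi^2\simeq\mathrm{id}$.

\begin{prop}\label{involution}
The functor $\Phi$ induces an involution $\tau$ of $M$. It is the involution associated to an ample class $\lambda=\pm\theta(1,0,-1)$ of square $2$ and divisibility $2$.
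\end{prop}

\begin{proof}
Let $F\in M$ and let $T$ be the cokernel of its evaluation map. Since $\mathcal Ext^2(F,\cO_S)=0$, the object $\Phi(F)$ is a sheaf, and there is an exact sequence
\begin{equation}\label{phi}
0\to\Phi(F)\to\cK^\vee\to\mathcal Ext^2(T,\cO_S)\to0.
\end{equation}
By Lemma~\ref{evaluation}, $\Phi(F)$ is stable. On $H^*(S,\ZZ)$ the functor acts by $(r,x,s)\mapsto(s,x,r)$. So $\Phi(F)\in M$, and the construction, applied in families, defines $\tau$.

Serre duality gives $\RHom(G,\Phi F)\simeq\RHom(\Phi G,F)^\vee[-2]$. Accordingly, by Grothendieck--Riemann--Roch, $\tau^*$ acts on $v^\perp$ as $-\Phi$ (compare \cite[\S4.2]{OG}). This is the map $x\mapsto-x+(u,x)u$, where $u=(1,0,-1)$. The invariant lattice $\ZZ\theta(u)$ contains an ample class, so $\pm\theta(u)$ is ample. Finally $u^2=2$ and $v-u$ is divisible by $2$, so $u$ has divisibility $2$ in $v^\perp$.
\end{proof}

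Let $Y\subset M$ be the Fano component of $(M,\lambda)$, and let $Y^\circ\subset Y$ be the open set of locally free sheaves.

\subsection{Maps to the spinor variety}

\begin{prop}\label{orthogonal}
We have $\dim(Y\setminus Y^\circ)\leq4$. Every $F\in Y^\circ$ is globally generated, and $V=H^0(F)$ has a non-degenerate symmetric bilinear form, unique up to a scalar, for which $\cK\simeq F^\vee$ is a Lagrangian subbundle of $V\otimes\cO_S$.
\end{prop}

\begin{proof}
If $F\in M$ is not locally free, then $F^{\vee\vee}$ belongs to the surface $M(7,2,8)$ by \eqref{mukai}. These sheaves are therefore parametrized by a four-dimensional family of $\PP^6$'s, each consisting of the kernels of the surjections from a fixed bundle to a fixed skyscraper sheaf. Let $w=(4,1,4)\in v^\perp$. The class $\theta(w)$ has degree $\pm4$ on these $\PP^6$'s. It is anti-invariant, hence numerically trivial on $Y$. So $Y$ meets each $\PP^6$ in a finite set, proving the first claim.

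Let $F\in Y^\circ$. By \eqref{phi}, $T=0$ and $F\simeq\cK^\vee$. On global sections this gives an isomorphism $b\colon V\to V^\vee$ taking $\cK$ to its annihilator. As $F$ is simple, $b$ is unique up to a scalar. Its transpose has the same property, so $b$ is symmetric or skew, and the type is constant on $Y^\circ$. We assume that it is skew and contradict the ampleness of $-K_Y$.

Choose a non-constant map from a smooth projective curve $B$ to $Y^\circ$, and a universal bundle $\cF$ on $S\times B$. Let $\pr$ be the projection to $B$. After a finite cover of $B$ and a twist of $\cF$, the bundle $\cV=\pr_*\cF$ is self-dual and
\[
0\to\cF^\vee\to\pr^*\cV\to\cF\to0
\]
is exact. Write $c_1(\cF)=2H+at$, where $t$ is the class of a point of $B$. The sequence gives $\ch_2(\cF)=0$. Grothendieck--Riemann--Roch gives $\ch_3(\cF)+2a=\deg\cV=0$, and then
\[
\deg \pr_!\Sym^2\cF=11\ch_3(\cF)+16a=-6a.
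\]

Tensoring the sequence by $\cF$, we find $R^2\pr_*(\cF\otimes\cF)=0$, $R^1\pr_*(\cF\otimes\cF)\simeq\cO_B$, and on each fiber
\[
0\to\CC\to V\otimes V\to H^0(F\otimes F)\to\Ext^1(F,F)\to0,
\]
where $\CC$ is spanned by the skew tensor $b^{-1}$. Since $\chi(\Sym^2F)=112$ and $h^1(\Sym^2F)\leq1$, the subspace $H^0(\Sym^2F)/\Sym^2V$ of $\Ext^1(F,F)$ has dimension at most $113-105=8$. A first order deformation of $F$ in $Y$ deforms $\cK$ as a Lagrangian subbundle of a symplectic space, so it comes from $H^0(\Sym^2F)$. Hence this subspace is $T_FY$. As $R^1\pr_*\Sym^2\cF$ is a direct summand of $\cO_B$, we get $-K_Y\cdot B=-6a$.

On the other hand, let $C\in|mH|$ be general with $m\gg0$. By the restriction theorem of Mehta and Ramanathan, $\cF$ is stable on a general fiber of $C\times B\to B$. So $\cF|_{C\times B}$ is stable for a suitable polarization and satisfies Bogomolov's inequality (see \cite[\S\S7.2, 5.3, 3.4]{HL}). Its discriminant is $c_1^2-14\ch_2=112ma$. Thus $a\geq0$, a contradiction.
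\end{proof}

\section{The quadruple projection and its secant lines}

Let $\pi\colon\wt S\to S$ be the blow-up of $p$, with exceptional curve $E$, and let $L=\pi^*H-4E$. Then $K_{\wt S}=E$, $L^2=12$ and $\chi(L)=6$.

\begin{prop}\label{surface}
The line bundle $L$ is very ample and $h^0(L)=6$. Every line of $\PP^5$ meets the image $U\subset\PP^5$ of $\wt S$ in a scheme of length at most $4$.
\end{prop}

\begin{proof}
Let $Z\subset\wt S$ have length $j\leq5$. Relatively to $\pi$, the bundle $L$ is the fourth power of a very ample bundle. So $\pi_*L\to\pi_*(L|_Z)$ is surjective and $R^1\pi_*(L\otimes\cI_Z)=0$.

Consider a class in $\Ext^1(L\otimes\cI_Z,\cO(E))=H^1(L\otimes\cI_Z)^\vee$ which vanishes outside the union of $E$ and a finite set. It comes from $H^1(T)^\vee$ for some quotient $T$ of $L\otimes\cI_Z$ supported on this union. But $H^1(T)=H^0(R^1\pi_*T)=0$. So the class is zero.

Suppose that $h^1(L\otimes\cI_Z)\geq h\geq1$, and form an extension with $h$ independent classes
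\[
0\to\cO(E)^{\oplus h}\to G\to L\otimes\cI_Z\to0.
\]
By the previous paragraph and Lemma~\ref{extension}, $G'=(\pi_*G)^{\vee\vee}$ is stable of rank $h+1$ and degree one. For every $i$ it is also the double dual of $\pi_*G(iE)$, so $\chi(G')\geq\chi(\pi_*G(iE))\geq\chi(G(iE))$. Taking $i=1,2$ and using \eqref{mukai}, we get
\[
\max\{10+h-j,\ 13-h-j\}\leq\chi(G')\leq h+1+\frac{15}{h+1}.
\]
This fails for $h=1$ and $j\leq2$. Hence $h^0(L)=6$ and $L$ is very ample. It also fails for $h=3$ and $j=5$, whereas an aligned subscheme of length five would have $h^1(L\otimes\cI_Z)=3$.
\end{proof}

\begin{cor}\label{secants}
Let $\GG_k\subset\GG(1,5)$ be the set of lines meeting $U$ in a scheme of length $k$. Then $\dim\GG_k+k\leq7$ for $1\leq k\leq 4$, and $\GG_k=\emptyset$ for $k\geq5$.
\end{cor}

\begin{proof}
The lines meeting $U$ form a family of dimension $6$. Those with $k\geq2$ form an irreducible family of dimension $4$, whose general member has $k=2$ by the Trisecant Lemma. Hence $\GG_3$ and $\GG_4$ have dimension at most $3$.
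\end{proof}

\section{Isotropic reduction at a point}

\subsection{Adapted subspaces}

Let $F\in Y^\circ$, with $V$ and $\cK$ as in Proposition~\ref{orthogonal}. The differential at $p$ of the map $x\mapsto\cK_x$ is a linear map $T_pS\to\Alt\cK_p^\vee$.

\begin{defin}
A four-dimensional subspace $W\subset\cK_p$ is \emph{adapted} if it is isotropic for all the skew forms in the image of this map.
\end{defin}

Let $\cW$ be the variety of pairs $(F,W)$ with $W$ adapted. By Lemma~\ref{pencil}, the proper morphism $\cW\to Y^\circ$ is surjective with connected fibers.

For a Lagrangian $\Lambda\subset V$, the parity of $\dim(\Lambda\cap\cK_x)$ does not depend on $x\in S$. Let $\Pi_W$ be the set of Lagrangians containing $W$ for which it is even. This is one of the two families of Lagrangians of the six-dimensional space $W^\perp/W$, so $\Pi_W\simeq\PP^3$. We call $\Lambda\in\Pi_W$ \emph{transversal} if $\Lambda\cap\cK_p=W$. The other elements form a plane and satisfy $\dim(\Lambda\cap\cK_p)=6$.

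If $\Lambda$ is transversal, we can write
\[
V=W\oplus W'\oplus W^\vee\oplus W'^\vee,\qquad \cK_p=W\oplus W',\qquad \Lambda=W\oplus W'^\vee.
\]
Near $p$ we then have
\begin{equation}\label{chart}
\cK=\{(w,\ w',\ \alpha w+\beta w',\ -\beta^tw+\gamma w')\},
\end{equation}
where $\alpha,\beta,\gamma$ are matrices with entries in $\m$, and $\alpha,\gamma$ are skew. Since $W$ is adapted, \emph{the entries of the $4\times4$ matrix $\alpha$ lie in $\m^2$}. Near $p$, the cokernel of $\Lambda\otimes\cO_S\to F$ is $\coker\alpha$. In the same way, for any Lagrangian $\Lambda$ and any $x\in S$, this cokernel is presented near $x$ by a skew matrix of size $\dim(\Lambda\cap\cK_x)$ vanishing at $x$.

\begin{defin}
An adapted subspace $W$ is \emph{non-degenerate} if the map of sheaves $\Lambda\otimes\cO_S\to F$ is injective for every $\Lambda\in\Pi_W$.
\end{defin}

This is an open condition on $\cW$.

\subsection{Degenerate subspaces}

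We now show that a general $F$ has no degenerate adapted subspace. Suppose that $\Lambda\subset V$ is a Lagrangian such that the kernel $\cK\cap(\Lambda\otimes\cO_S)$ of $\Lambda\otimes\cO_S\to F$ has rank $m\geq2$. By \eqref{star}, $m\leq3$. The image has positive degree and its saturation has degree at most one. So the torsion of the cokernel has finite length, and the torsion free part $Q_\Lambda$ of the cokernel has rank $m$ and degree one. It is stable, being a quotient of $F$. It is generated by $V/\Lambda=\Lambda^\vee$, and $Q_\Lambda^\vee=\cK\cap(\Lambda\otimes\cO_S)$.

\begin{lemma}\label{quadrics}
Let $Q$ be stable of degree one and rank $m\in\{2,3\}$. The kernel of $\Sym^2H^0(Q)\to H^0(\Sym^2Q^{\vee\vee})$ is zero if $m=3$. It has dimension at most one if $m=2$ and $h^0(Q)=7$.
\end{lemma}

\begin{proof}
It suffices to show that a non-zero element of the kernel has rank $d\geq2m+3$. Indeed $h^0(Q)\leq8$ for $m=3$, and every pencil of quadrics in seven variables has a member of rank $\leq6$.

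Such an element is a non-degenerate quadratic form on $R^\vee$, for a subspace $R\subset H^0(Q)$ of dimension $d$. The saturation $J$ of the image of $Q^\vee\to R^\vee\otimes\cO_S$ is isotropic and lies in no hyperplane of $R^\vee$. Thus it is not constant, and has negative degree. By the stability of $Q^\vee$ it has rank $m$ and degree $-1$. So $d\geq 2m$, and we get a rational map from $S$ to the Grassmannian of isotropic $m$-dimensional subspaces of $R^\vee$, under which the Pl\"ucker class pulls back to $H$.

If $d\leq2m+1$, the Pl\"ucker class is divisible by two, which is impossible. If $d=2m+2$, it is the sum of the pull-backs of the ample generators of the two varieties of maximal isotropic subspaces. Then $S$ maps to a point in one of these varieties. So $J$ lies in a proper subspace of $R^\vee$, again a contradiction.
\end{proof}

\begin{lemma}\label{count}
Fix a stable sheaf $Q$ and a seven-dimensional subspace $P\subset H^0(Q)$. Consider the $F\in Y^\circ$ having a Lagrangian $\Lambda$ with $(Q_\Lambda,\Lambda^\vee)\simeq(Q,P)$. They form a family of dimension at most
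\[
4\ \text{ if }v(Q)=(2,1,5)\text{ and }h^0(Q)=7,\qquad 2\ \text{ if }v(Q)=(3,1,4),\qquad 0\ \text{ if }v(Q)=(3,1,5).
\]
\end{lemma}

\begin{proof}
We may assume that such an $F$ exists. Let $N$ be the vector bundle $\ker(P\otimes\cO_S\to Q)$. A Lagrangian complement of $\Lambda$ gives $V=P\oplus P^\vee$. Outside a finite set, $\cK$ projects onto $N$ with kernel $N^\perp=Q^\vee$. So it is the graph of a skew map $N\to(P^\vee\otimes\cO_S)/N^\perp=N^\vee$. Hence $F$ is determined by a section $\omega\in H^0(\Alt N^\vee)$.

Rescaling $\omega$, or adding an element of $\Alt P^\vee$, does not change $F$. Since $F$ is simple, only the scalar automorphisms of $V$ preserve $\cK$. Therefore $\Alt P^\vee$ injects into $H^0(\Alt N^\vee)$ and does not contain $\omega$. So the family has dimension at most
\[
h^0(\Alt N^\vee)-22\leq\chi(\Alt N^\vee)+h^1(\Alt N)-22.
\]
If $v(Q)=(m,1,s)$, Riemann--Roch gives $\chi(\Alt N^\vee)=(7-m)(6-m)+(5-m)(m-s)+14$. In our three cases this is $25$, $24$ and $22$.

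The Koszul map $\Alt P\otimes\cO_S\to P\otimes Q$ has kernel $\Alt N$. If $I$ is its image, then $H^1(\Alt N)=H^0(I)/\Alt P$. The symmetrization $P\otimes H^0(Q)\to\Sym^2H^0(Q)$ has kernel $\Alt P$, so it embeds $H^0(I)/\Alt P$ in the kernel considered in Lemma~\ref{quadrics}. Thus $h^1(\Alt N)\leq1$ in the first case and $h^1(\Alt N)=0$ in the others.
\end{proof}

\begin{lemma}\label{jets}
A general $Q\in M(3,1,4)$ is locally free and satisfies $H^0(\m^2Q)=0$.
\end{lemma}

\begin{proof}
Let $A$ be the unique stable sheaf with $v(A)=(3,1,5)$. It is locally free by \eqref{mukai}, and $h^0(A)=8$. The non-locally free sheaves in the sixfold $M(3,1,4)$ are the kernels of the surjections from $A$ to skyscraper sheaves, and they form a family of dimension four. It suffices to prove that $h^0(\m^2A)\leq1$. For then a general such kernel $Q$ has $H^0(\m^2Q)=0$, and semicontinuity applies.

Suppose that two independent sections of $A$ vanish to order two at $p$. By stability they give an exact sequence $0\to\cO_S^{\oplus2}\to A\to\cI_Z(H)\to0$ with $Z$ finite. Near $p$ the ideal $\cI_Z$ is generated by three minors, which lie in $\m^4$. Since $h^0(\cI_Z(H))=6$, we have $H^0(\cI_Z(H))=H^0(L)$. Then the restriction of $H^0(L)$ to $E$ has rank at most three. This is absurd, because $L$ embeds $E$ as a smooth rational quartic.
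\end{proof}

\begin{prop}\label{nondegenerate}
For a general $F\in Y^\circ$, every adapted subspace is non-degenerate.
\end{prop}

\begin{proof}
We first consider the Lagrangians $\Lambda$ with $m=3$. The map $\Lambda^\vee\to H^0(Q_\Lambda)$ is injective. Otherwise $Q_\Lambda^\vee$ would lie in a hyperplane of $\Lambda$, and this hyperplane would contradict \eqref{star}. Lemma~\ref{extension}(2) now gives $h^1(Q_\Lambda)=0$ and $v(Q_\Lambda)\in\{(3,1,4),(3,1,5)\}$.

In the second case $P$ varies in a $\PP^7$, so by Lemma~\ref{count} the bundles $F$ form a family of dimension at most $7$. In the first case, if $Q_\Lambda$ is not general in the sense of Lemma~\ref{jets}, they form a family of dimension at most $5+2=7$. As $\dim Y=8$, we may assume:
\begin{equation}\label{generic}
\text{every $Q_\Lambda$ of rank three is locally free and has $H^0(\m^2Q_\Lambda)=0$.}
\end{equation}

Now let $W$ be degenerate, and let $\Lambda\in\Pi_W$ be such that $\Lambda\otimes\cO_S\to F$ is not injective. By parity, $Q=Q_\Lambda$ has rank two. Near $p$ it is the torsion free part of the cokernel of a skew matrix of size $d\in\{4,6\}$, which has corank two outside a finite set. The Pfaffians of size $d-2$ therefore have no common factor, and they generate the image of $\Alt Q\to\det Q$. For $d=4$ they are the entries of $\alpha$, and for $d=6$ they are quadratic in elements of $\m$. Hence
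\begin{equation}\label{order2}
\text{the image of $\Alt Q\to\cO_S(H)$ is contained in $\m^2(H)$.}
\end{equation}

Suppose that $\Lambda^\vee\to H^0(Q)$ is not injective. Then $Q^\vee$ lies in a hyperplane $\Lambda'\subset\Lambda$. Let $\Lambda_1$ be the other Lagrangian containing $\Lambda'$. Its intersection with $\cK$ has odd rank and contains $Q^\vee$, so $Q_{\Lambda_1}$ has rank three. A vector $e\in\Lambda\setminus\Lambda'$ gives a non-zero section of $Q_{\Lambda_1}$. By stability it has finitely many zeros, so $Q=Q_{\Lambda_1}/\cO_Se$. The image of $\Alt Q$ in $\det Q$ is given by the ideal of zeros of $e$. Thus \eqref{order2} contradicts \eqref{generic}.

Therefore $\Lambda^\vee\subset H^0(Q)$. The dual of $F_1=\ker(F\to Q)$ is $\ker(\Lambda^\vee\otimes\cO_S\to Q)$, which has no sections. So $H^2(F_1)=0$, whence $H^1(Q)=0$ and $\chi(Q)=h^0(Q)\geq7$. Since $\chi(Q^{\vee\vee})\leq9$ by \eqref{mukai}, the sheaf $Q^{\vee\vee}/Q$ has length at most two. If its stalk at $p$ were cyclic, say $\cO_{S,p}/J$, then \eqref{order2} would give $J\subset\m^2$, and the length would be at least three. Hence $Q=\m\, Q^{\vee\vee}$, where $Q^{\vee\vee}$ belongs to the surface $M(2,1,7)$, and $h^0(Q)=7$. By Lemma~\ref{count} these bundles $F$ form a family of dimension at most $2+4=6$.
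\end{proof}

\subsection{The line associated to a non-degenerate subspace}\label{line}

Let $W$ be non-degenerate. For general $x\in S$, the image of $\cK_x\cap W^\perp$ in $W^\perp/W$ is a Lagrangian of the family opposite to $\Pi_W$. This defines a rational map
\[
\varphi\colon S\map\PP^3=\Pi_W^\vee.
\]
The plane corresponding to $\Lambda\in\Pi_W$ consists of the Lagrangians meeting $\Lambda/W$ non-trivially. By non-degeneracy, $\varphi(S)$ lies in no plane.

Let $\Lambda\in\Pi_W$. The determinant of $\Lambda\otimes\cO_S\to F$ is locally the square of a Pfaffian. So its divisor is $2C_\Lambda$, for a curve $C_\Lambda=\{s_0=0\}\in|H|$. After choosing a Lagrangian complement of $\Lambda$, we can view $\cK$ as the graph of a skew form $\mu$ on $V/\Lambda$ whose coefficients are rational functions with at most simple poles along $C_\Lambda$. Let $e_1,e_2,e_3$ be a basis of $W^\perp/\Lambda$. Then $\varphi(x)$ is the graph of $\mu(x)$ restricted to $W^\perp/\Lambda$. In spinor coordinates,
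\begin{equation}\label{spinor}
\varphi=(s_0:s_1:s_2:s_3),\qquad s_l=s_0\,\mu(e_i,e_j)\in H^0(\cO_S(H)),
\end{equation}
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$.

The $s_i$ are linearly independent. They have no common component, because all curves of $|H|$ are integral. So their span $R_W$ depends only on $(F,W)$, and $\Lambda\mapsto C_\Lambda$ is a projective isomorphism from $\Pi_W$ to the web $|R_W|$.

If $\Lambda$ is transversal, \eqref{chart} shows that near $p$
\begin{equation}\label{local}
s_0=\Pf\alpha\ \text{ up to a unit},\qquad \mu|_{W^\vee}=\alpha^{-1},\qquad \mu|_{W'}=\gamma+\beta^t\alpha^{-1}\beta,
\end{equation}
where $W'\simeq W^\perp/\Lambda$. The entries of $(\Pf\alpha)\alpha^{-1}$ are, up to sign, entries of $\alpha$. So all the $s_i$ lie in $\m^4(H)$, that is, $R_W\subset H^0(L)$. The hyperplanes of $R_W$ cut out a line $\rho(F,W)\subset\PP^5$. We have thus defined a morphism $\rho$ from the open set of non-degenerate pairs to $\GG(1,5)$.

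\subsection{The fiber over a $k$-secant line}

\begin{thm}\label{fibers}
Let $\ell\subset\PP^5$ be a line meeting $U$ in a scheme $Z$ of length $k$. Then $\dim\rho^{-1}(\ell)\leq k$. If $k=0$, then $\rho^{-1}(\ell)$ has at most one point.
\end{thm}

\begin{proof}
A general hyperplane through $\ell$ contains neither $E$ nor the tangent plane to $U$ at a point of $Z$. By Bertini's Theorem it cuts a smooth curve $\wt C\subset\wt S$. The curve $C=\pi(\wt C)\in|H|$ is integral, has multiplicity four at $p$ and is smooth elsewhere; $\wt C$ is its normalization. Put $D=E|_{\wt C}$, so that $\m\,\cO_{\wt C}=\cO_{\wt C}(-D)$, and regard $Z$ as a divisor on $\wt C$.

For each $(F,W)\in\rho^{-1}(\ell)$ we have $C=C_\Lambda$ for a unique $\Lambda\in\Pi_W$. If we fix four such curves spanning the web, then for each pair at least one of them gives a transversal $\Lambda$. Also, for any two given pairs a general $C$ gives a transversal $\Lambda$ for both. So it suffices to fix $C$ and to prove the assertions for the pairs such that $\Lambda$ is transversal.

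Fix a non-zero holomorphic two-form $\sigma$ on $S$, and a basis $s_0,\dots,s_3$ of the equations of $\ell$ with $C=\{s_0=0\}$. Since $\pi^*\sigma$ has divisor $E$, the differentials $\eta_l=\Res(s_l\sigma/s_0)$, $l=1,2,3$, generate $\omega_{\wt C}(-D-Z)$.

\smallskip
\emph{Step 1: a self-dual sheaf on $C$.} Given $(F,W)$, put
\[
\cG=\coker(\Lambda\otimes\cO_S\to F)=\coker(\cK\to(V/\Lambda)\otimes\cO_S).
\]
This sheaf is generated by $H^0(\cG)=V/\Lambda$. Locally it is the cokernel of a skew matrix with Pfaffian $s_0$, so it is a torsion free $\cO_C$-module of rank two. Dualizing this resolution shows that the skew pairing
\[
\langle\ ,\ \rangle=\Res(\mu\,\sigma)\colon\cG\times\cG\to\omega_C
\]
identifies $\cG$ with $\mathcal Hom(\cG,\omega_C)$.

By \eqref{spinor} we can choose the basis $e_1,e_2,e_3$ of $W^\perp/\Lambda\subset H^0(\cG)$ so that $\langle e_i,e_j\rangle=\eta_l$ for $(i,j,l)$ cyclic. This identifies the generic stalk of $\cG$ with the quotient $\Gamma$ of $\CC(C)^3$ by the kernel of the skew matrix with entries $\eta_l$. The space $\Gamma$, its pairing and the elements $e_i\in\Gamma$ do not depend on $(F,W)$.

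The subsheaf $\cG\subset\Gamma$ determines the pair. Indeed, $F$ is dual to the kernel of $H^0(\cG)\otimes\cO_S\to\cG$, the space $\Lambda\subset H^0(F)$ is $H^0(\cG)^\vee$, and $W\subset\Lambda$ is the annihilator of $e_1,e_2,e_3$.

\smallskip
\emph{Step 2: passing to the normalization.} Let $\cE$ and $\wt\cG$ be the $\cO_{\wt C}$-submodules of $\Gamma$ generated by the $e_i$ and by $\cG$, respectively. They are vector bundles of rank two, and $\cE$ does not depend on $(F,W)$. Using the pairing we regard their determinants as sheaves of rational differentials. Thus $\det\cE=\omega_{\wt C}(-D-Z)$.

Near $p$ the sheaf $\cG$ is generated by $W^\vee$. By \eqref{chart}, $e_i=-\beta e_i$ in $\cG$, so $e_i\in\m\,\cG$. By \eqref{local}, the pairing of two elements of $W^\vee$ is $\Res(f\sigma/s_0)$ with $f\in\m^2$. Along $E$, the function $f$ vanishes to order at least $2$, while $\sigma$ and $s_0$ vanish to orders $1$ and $4$. So this differential has poles bounded by $D$. We conclude that
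\[
\cE(D)\subset\wt\cG,\qquad \det(\cE(D))=\omega_{\wt C}(D-Z),\qquad\det\wt\cG\subset\omega_{\wt C}(D).
\]
Hence at each point of $\wt C$ the length of $\wt\cG/\cE(D)$ is at most the multiplicity of $Z$. On a smooth curve, the modifications of length $j$ of a rank two bundle at one point form a variety of dimension $j$. So $\wt\cG$ varies in a family of dimension at most $k$, and $\wt\cG=\cE(D)$ if $k=0$.

\smallskip
\emph{Step 3: $\wt\cG$ determines $\cG$.} We claim that
\[
H^0(\omega_{\wt C}(D))\subset H^0(\omega_C).
\]
By Rosenlicht's description of $\omega_C$ \cite[Ch.~IV]{Serre}, we must check that for $\eta\in H^0(\omega_{\wt C}(D))$ and $f\in\cO_{C,p}$ the residues of $f\eta$ at the points over $p$ have sum zero. If $f\in\m$, then $f\eta$ is regular at these points. If $f$ is constant, this is the residue theorem, since $\eta$ has no other poles.

Now let $e\in H^0(\wt\cG)$. Its pairing with any global section of $\cG$ lies in $H^0(\omega_{\wt C}(D))$, hence in $H^0(\omega_C)$. As $\cG$ is globally generated, $\langle e,\cG\rangle\subset\omega_C$. By self-duality, $e\in H^0(\cG)$. Therefore $\cG$ is the $\cO_C$-submodule of $\Gamma$ generated by $H^0(\wt\cG)$. So the assignment $(F,W)\mapsto\wt\cG$ is injective, and the theorem follows from Step~2.
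\end{proof}

\section{Rationality of the eightfolds associated to K3 surfaces of genus 15}

\begin{thm}\label{main}
Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$ and $H^2=28$. The Fano component $Y$ of $M(7,2,7)$ is birational to $\GG(1,5)$. In particular it is rational.
\end{thm}

\begin{proof}
By Theorem~\ref{fibers} and Corollary~\ref{secants}, the non-degenerate pairs whose line meets $U$ form a subset of $\cW$ of dimension at most $7$. Together with Proposition~\ref{nondegenerate}, this gives a dense open set $Y^*\subset Y^\circ$ over which every pair $(F,W)$ is non-degenerate and has $\rho(F,W)\cap U=\emptyset$.

Let $\cW^*\subset\cW$ be the preimage of $Y^*$. By Theorem~\ref{fibers}, $\rho$ is injective on $\cW^*$, so $\dim\cW^*\leq8$. The surjection $\cW^*\to Y^*$ is therefore generically finite. Its fibers are connected, so a general $F$ has exactly one adapted subspace $W$. Then $F\mapsto\rho(F,W)$ is a generically injective rational map $Y\map\GG(1,5)$ between irreducible varieties of dimension eight. It is therefore birational.
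\end{proof}

\begin{Remark}
The proof of Theorem~\ref{fibers} describes the inverse map. Given a general line $\ell$, cut $U$ with a general hyperplane through $\ell$, and project the resulting curve $\wt C$ of genus $9$ from $\ell$ to $\PP^2$. Let $\cE$ be the pull-back of $T_{\PP^2}(-1)$. Then $h^0(\cE(D))=7$, and the point of $Y$ corresponding to $\ell$ is the dual of the kernel of $H^0(\cE(D))\otimes\cO_S\to\pi_*\cE(D)$.
\end{Remark}

Let $\mathcal M$ be the 20-dimensional moduli space of polarized manifolds $(X,\lambda)$ of $\mathrm{K3}^{[8]}$-type with $\lambda$ of square $2$ and divisibility $2$. By Proposition~\ref{involution} and the openness of ampleness, $S\mapsto(M(7,2,7),\lambda)$ defines a rational map to $\mathcal M$ from the irreducible 19-dimensional moduli space of K3 surfaces of genus $15$. The transcendental Hodge lattices of $S$ and $M(7,2,7)$ are isomorphic, so this map is generically finite by the Torelli theorem. The closure of its image is thus an irreducible divisor $\mathcal D\subset\mathcal M$.

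\begin{thm}\label{divisor}
For every $(X,\lambda)\in\mathcal D$, the Fano component of $(X,\lambda)$ is a smooth rational Fano eightfold of index three.
\end{thm}

\begin{proof}
We specialize, as is done for cubics in \cite{RS1,RS2}. Choose a family of polarized manifolds in $\mathcal D$, over a smooth connected curve, which contains $(X,\lambda)$ and a very general point of $\mathcal D$. The involutions deform with the polarizations and their fixed locus is smooth over the base. So the Fano components form a smooth projective family. Its very general fiber is rational by Theorem~\ref{main}, hence so is its generic fiber after a finite base change. By \cite[Theorem 1]{KT}, in a smooth proper family over a smooth curve in characteristic zero, the rationality of the generic fiber implies that of every fiber.
\end{proof}

\end{document}
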